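\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\mpl{M_{\rm Pl}}
\def\p{\partial}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\B{\mathcal B}

\begin{document}

\begin{center}
{\LARGE\bf Stable Inflation from the Minkowski Vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct geodesically complete spacetimes that pass from Minkowski space to inflation with no ghost, gradient instability or superluminal mode at any point. The theory is Einstein gravity minimally coupled to one generalized cubic galileon, for which no-go theorems exclude a globally homogeneous and isotropic transition. In our solutions a spherical wave of finite energy enters a Poincar\'e-invariant vacuum and creates an expanding bubble. The interior is an open universe which starts as an almost flat Milne wedge, violates the null energy condition, and then follows a prescribed expansion history. It can end in galileon inflation or in ordinary slow-roll inflation. Every timelike geodesic spends an infinite proper time in the exact vacuum and later enters the inflating universe. The solutions also give a complete classical example of the creation of a universe in asymptotically flat space.
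\end{abstract}

\section{Introduction}

In general relativity the null energy condition (NEC) separates empty space from inflation. While it holds, the energy density of an expanding universe cannot grow, and an inflating universe cannot be made in asymptotically flat space without an initial singularity \cite{FG}. Galileons and their generalizations can violate the NEC with healthy perturbations \cite{GG,KGB,Ginf}, which reopens both questions.

Pirtskhalava, Santoni, Trincherini and Uttayarat \cite{PSTU} used a deformed cubic galileon to join a genesis phase to inflation, a scenario they called \textit{extended genesis}. Their stable solutions start from a low-curvature de Sitter space in its past-incomplete flat slicing. Those that start from Minkowski space have a period of gradient instability, to be controlled by higher-derivative operators. Libanov, Mironov and Rubakov \cite{LMR} showed that no choice of cubic galileon Lagrangian removes this instability. Their theorem was extended to all Horndeski theories \cite{Kob}, and to open universes whose scale factor is bounded away from zero \cite{AK}.

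The known ways around the theorem modify gravity or give up the Minkowski past; see \cite{review} for a review. Theories beyond Horndeski admit stable nonsingular cosmologies \cite{Cai,CPST,MRV}, including a Minkowski--de Sitter transition \cite{CPST}. Outside special subclasses, they become superluminal when a little scalar matter is added \cite{super}. Within Horndeski theory one can let the effective Planck mass vanish in the past \cite{Kob,APR,CPP}, but then the geometry seen by gravitons is incomplete \cite{CPST}. Other models introduce torsion \cite{torsion}, break time diffeomorphisms \cite{VCDM}, or start from a contracting closed universe \cite{Easson}. For the related problem of creating a universe in the laboratory, Rubakov \cite{Rub} gave a galileon scenario. It needs a second field held in place by an external source, and was followed only through its initial stage.

Here we show that a stable and complete transition exists in unmodified Einstein gravity, provided that homogeneity is required only of the universe that is produced. The action consists of the operators used in \cite{PSTU}, with field-dependent coefficients, and a potential:
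\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12\mpl^2R+\F_1(\phi)X+\F_2(\phi)X^2-\F_3(\phi)X\Box\phi-V(\phi)\Big],
\end{equation}
where $X=-\frac12(\p\phi)^2$ and the signature is mostly plus.

Our result is the following. Let $\mathsf H(t)$, $t\ge0$, be any smooth positive function that equals a constant $H_I$ at late times. It may have $\dot{\mathsf H}\gg\mathsf H^2$, and $H_I/\mathsf H(0)$ may be arbitrarily large. Then there are smooth functions $\F_{1,2,3}$ and $V$, and a smooth spherically symmetric solution on $\mathbb R^4$, with these properties.
\begin{enumerate}
\item[(i)] Near $\phi=0$ the scalar is free, massless and canonical. Inside the past light cone of a point the solution is exactly Minkowski space with $\phi=0$. At early times the rest of space contains only a wave of the free field, with amplitude $O(1/r)$ and finite mass.
\item[(ii)] The interior of the future light cone of a later point is an open Friedmann--Robertson--Walker (FRW) universe. From some time on, its Hubble rate follows $\mathsf H$. The Lagrangian becomes shift symmetric at large $\phi$.
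\item[(iii)] The spacetime is globally hyperbolic, and all causal geodesics are complete in both directions. Every timelike geodesic starts in the region (i) and ends in the region (ii).
\item[(iv)] There is no ghost, gradient instability or superluminal propagation at any point. The scalar kinetic coefficients are bounded away from zero, and the Planck mass is constant. The same holds for all sufficiently close configurations, also in the presence of ordinary minimally coupled matter.
\item[(v)] Instead of lasting forever, the de Sitter stage can be followed by any canonical slow-roll model with a non-negative potential and energy density below $3\mpl^2H_I^2$. Properties (i), (iii) and (iv) are unchanged.
\end{enumerate}
As in \cite{PSTU} and in the no-go theorems, ``stable'' means free of ghosts and gradient instabilities. We do not prove nonlinear stability.

Several ingredients are known. The open interior of a Lorentz-invariant bubble goes back to Coleman and De Luccia \cite{CDL}, bubbles without a potential barrier to Lee and Weinberg \cite{LW}, and classical bubble formation was studied, for example, in \cite{flyover}. Reconstructing a galileon Lagrangian from a solution is the method of \cite{EJK,PSTU,LMR}. Genesis regions inside a de Sitter background were proposed in \cite{LP}. What we add is the use of the Milne wedge to evade the no-go theorem, and the construction of the whole spacetime around it, with gravity treated exactly.

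Sec.~\ref{gen} explains the mechanism and Sec.~\ref{ggal} sets up the reconstruction. In Sec.~\ref{sol} we build the solutions and prove their completeness. Sec.~\ref{beyond} deals with nearby configurations and the cutoff, and Sec.~\ref{concl} with open questions. The two appendices contain the analysis of long-wavelength perturbations and the existence proof for the incoming wave.

\section{Generalities}\label{gen}

We first describe the obstruction and the way around it. Throughout, $x=|\vec x|$ and
\begin{equation}
u=T-x,\qquad v=T+x,\qquad z=uv=T^2-x^2 .
\end{equation}
In formulae for FRW backgrounds we set $\mpl=1$.

\subsection*{The obstruction}

On an FRW solution with spatial curvature $K=0$ or $-1$, the gradient energy of the scalar has the sign of
\begin{equation}\label{BK}
\B=-\dot\Theta+H\Theta-\Theta^2+\frac K{a^2},\qquad \Theta\equiv H-\F_3X\dot\phi ,
\end{equation}
as we recall in Sec.~\ref{ggal}. Stability therefore implies \cite{LMR,AK}
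\begin{equation}\label{nogo}
\frac d{dt}\,\frac a\Theta=a+\frac a{\Theta^2}\Big(\B-\frac K{a^2}\Big)>a .
\end{equation}
Suppose that $\Theta>0$ at some time, as in ordinary inflation. If $\int a\,dt$ diverges in the past, then $a/\Theta$ reaches zero at a finite earlier time, and $\Theta$ is singular there. So the integral must converge. Since it measures affine length along light rays, the FRW region is past incomplete.

The simplest stable solution of \cite{PSTU} works in just this way, as noted in \cite{LMR}. There $\Theta$ keeps the small positive value it had in the initial de Sitter space, while $H$ grows.

\subsection*{The Milne wedge}

An incomplete FRW region can be part of a complete spacetime. The wedge $T>x$ of Minkowski space is an open universe with $a=t$ and
\begin{equation}
\Theta=H=\frac1t>0,\qquad \frac a\Theta=t^2 .
\end{equation}
The zero of $a/\Theta$ lies on a light cone, where nothing is singular. Flat space thus supplies the positive seed for $\Theta$ that was taken from de Sitter space in \cite{PSTU}. To use it, the scalar must be constant on the Milne slices. In other words, it must form a Lorentz-invariant bubble $\phi=\Phi(z)$.

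Such a bubble is symmetric under $T\to-T$, so its past contains a contracting copy of the universe. We need to replace that past by the vacuum without changing the future.

\subsection*{An example without gravity}

Take a canonical field with $V=0$ for $\phi\le1$ and $V=-8(\phi-1)$ for $\phi\ge1$. This theory has the bubble \cite{LW}
\begin{equation}
\Phi=-1/z\quad(z\le-1),\qquad \Phi=2+z\quad(z\ge-1).
\end{equation}
Any spherical solution with central value $\phi_0(T)$ obeys
\begin{equation}\label{flat}
x\phi(u,v)=\frac12\int_u^v\phi_0(T)\,dT+\frac14\iint_{u\le u'\le v'\le v}x'\,V'(\phi)\,du'dv' .
\end{equation}
Read as an evolution outwards from the center, this says that $\phi(u,v)$ depends only on $\phi_0$ in the interval $[u,v]$. Let $\phi_0$ equal the bubble's value for $T\ge-1$ and vanish for $T\le-2$. The solution is then the bubble for $u\ge-1$ and the vacuum for $v\le-2$. In between there is an incoming wave. Since $V'\le0$, the potential can only lower $\phi$ relative to a free wave, and this sign will keep the wave in the range where the theory is canonical. Sec.~\ref{sol} carries out this construction with smooth functions and with gravity.

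\section{Generalized galileons on open slices}\label{ggal}

Consider \eqref{action} on an open FRW background with $\dot\phi>0$, and write $b=\F_3X\dot\phi=H-\Theta$. The energy density and pressure are \cite{KGB,AK}
\begin{align}
\rho&=V+\F_1X+3\F_2X^2-2\F_3'X^2+6Hb,\\
p&=-V+\F_1X+\F_2X^2-2\F_3'X^2-2\F_3X\ddot\phi .
\end{align}
The Einstein equations are
\begin{equation}\label{Fried}
3\big(H^2-a^{-2}\big)=\rho,\qquad \dot H+a^{-2}=-\tfrac12(\rho+p).
\end{equation}
They imply the scalar equation by the Bianchi identity, because $\dot\phi\neq0$.

\subsection*{Perturbations}

We use the following result of \cite{KGB} (Sec.~2.3 there). On any background of \eqref{action}, the characteristic equation factorizes into a gravitational part, which gives the light cone, and a scalar part. The effective metric of the scalar, including its mixing with gravity, is a local function of $\phi$, $\nabla\phi$ and $\nabla\nabla\phi$. This function is not changed by minimally coupled matter whose stress tensor contains no second derivatives.

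On FRW backgrounds the effective metric corresponds to the kinetic Lagrangian
\begin{equation}
\frac1{2X}\Big[\A\,\delta\dot\phi^2-\B\,\frac{(\nabla\delta\phi)^2}{a^2}\Big],
\end{equation}
where \cite{KGB,LMR}
\begin{align}
\A&=\F_1X+6\F_2X^2-4\F_3'X^2+6Hb+3b^2,\label{A}\\
\B&=\F_1X+2\F_2X^2+2\F_3X\ddot\phi+4Hb-b^2 .\label{B}
\end{align}
We require $\A\ge\B>0$, so that $c_s^2=\B/\A\in(0,1]$. A canonical field has $\A=\B=X$.

Since $\dot b=2\F_3'X^2+3\F_3X\ddot\phi$, we have identically $\B=\frac12(\rho+p)+\dot b+Hb-b^2$. The second equation in \eqref{Fried} is therefore \textit{equivalent} to
\begin{equation}\label{key}
\B=-\dot\Theta+(H-\Theta)\Theta-a^{-2}.
\end{equation}
This is \eqref{BK}; for flat slices one drops the last term. The short-wavelength kinetic coefficients of the curvature perturbation found in \cite{AK} are $\A/\Theta^2$ and $\B/\Theta^2$.

\subsection*{Reconstruction}

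Call a pair of positive functions $(a,\Theta)$ \textit{admissible} if $H>0$ and the right side of \eqref{key} is positive. Every smooth admissible pair is realized stably by some theory \eqref{action}:
\begin{itemize}
\item Choose any smooth $\phi(t)$ with $\dot\phi>0$ and any smooth $c_s(t)\in(0,1]$.
\item Set $\F_3=(H-\Theta)/(X\dot\phi)$, define $\B$ by \eqref{key}, and put $\A=\B/c_s^2$.
\item Solve \eqref{A}, \eqref{B} and the first of \eqref{Fried}:
\begin{align}
4\F_2X^2&=\A-\B+4\F_3'X^2+2\F_3X\ddot\phi-2Hb-4b^2,\nonumber\\
\F_1X&=\B-2\F_2X^2-2\F_3X\ddot\phi-4Hb+b^2,\label{rec}\\
V&=3(H^2-a^{-2})-\F_1X-3\F_2X^2+2\F_3'X^2-6Hb .\nonumber
\end{align}
\item Express $t$ in terms of $\phi$.
\end{itemize}
The recipe is local in time. On an interval where the input is a solution of a canonical theory, with $\Theta=H$ and $c_s=1$, it returns that theory.

We may also allow corners. Suppose that $y=(\ln a,\Theta)$ is continuous and piecewise smooth, and that it is admissible on both sides of a corner, including the one-sided limits. Replace $y$ by $y+\psi\,(y_\delta-y)$. Here $y_\delta$ is a mollification of width $\delta$, and $\psi$ is a cutoff supported near the corner and equal to one around it. Both $H$ and \eqref{key} are affine in $\dot y$. Where $\psi=1$, their new values are thus averages of the old ones up to $O(\delta)$. Elsewhere the change tends to zero in $C^1$. For small $\delta$ we obtain a smooth admissible pair, unchanged outside a chosen neighborhood of the corner.

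\section{Extended genesis: global solutions}\label{sol}

\subsection{The bubble}\label{bubble}

For small field values we take $\F_1=1$ and $\F_2=\F_3=0$. Measure $\phi$ in units of a scale $f$, lengths in units of $\ell$, and $V$ in units of $f^2/\ell^2$. The field equations become
\begin{equation}\label{can}
R_{\mu\nu}=\kappa\,(\p_\mu\phi\,\p_\nu\phi+Vg_{\mu\nu}),\qquad \Box\phi=V',\qquad \kappa\equiv f^2/\mpl^2 .
\end{equation}
We look for a solution
\begin{equation}\label{conf}
g_{\mu\nu}=Y(z)^{-2}\eta_{\mu\nu},\qquad \phi=\Phi(z),\qquad \Phi'=j(z)\,Y^2 .
\end{equation}
This chart is regular across the light cone $z=0$. Up to a multiple of $\eta_{\mu\nu}$, the Ricci tensor is $2\p_\mu\p_\nu Y/Y$. The traceless Einstein equation and the scalar equation are then
\begin{equation}\label{Y}
Y''=\tfrac12\kappa j^2Y^5,\qquad V'(\Phi)=-4Y^4(2j+zj') .
\end{equation}

Fix a smooth $j>0$ with $j=z^{-2}$ for $z\le-1$, with $j=1$ for $z\ge-\frac12$, and with $z^2j$ non-increasing for $z<0$. Then $2j+zj'\ge0$ everywhere. For $z\le-1$ there is the exact solution
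\begin{equation}\label{ext}
Y=\Big(1-\frac{\gamma^2}{z^2}\Big)^{-1/2},\qquad \Phi=\frac1\gamma\,{\rm artanh}\frac\gamma{|z|},\qquad V=0,\qquad \gamma^2=\frac\kappa6 .
\end{equation}
We continue $Y$ with the first equation in \eqref{Y} and use the second to \textit{define} $V$. This is possible because $\Phi'>0$. We also set $V=0$ for $\phi\le0$. The tensor $G_{\mu\nu}-\kappa T_{\mu\nu}$ is now conserved and proportional to $g_{\mu\nu}$, so its trace is constant. The trace tends to zero as $z\to-\infty$, and all of \eqref{can} follows.

Let $z_1>5$ be a constant, independent of $\kappa$, which is fixed in Appendix~\ref{appB}. For small $\kappa$ the solution exists for $z\le z_1+1$, with $Y=1+O(\kappa)$ and $0<Y'=O(\kappa)$. In particular $1<Y\le2$. On this range
\begin{equation}\label{Vprop}
V=0\ \text{ for }\phi\le1,\qquad V'\le0,\qquad \Phi(z)\ge1+z\ \text{ for }z\ge0,
\end{equation}
and $V,V',V''$ are bounded uniformly in $\kappa$.

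The region $u>0$ is an open FRW universe with
\begin{equation}\label{FRW}
a=\frac{\sqrt z}Y,\qquad dt=\frac{d\sqrt z}Y,\qquad \dot a=1-\frac{2zY'}Y=1-O(\kappa).
\end{equation}
Let $t_1$, $a_1$ and $H_1$ be the values at $z=z_1$. We fix $\kappa>0$ small enough that $a_1H_1\ge\frac34$ and that Appendix~\ref{appB} applies. The length $\ell$ is still free, and in physical units $H_1\propto1/\ell$.

\subsection{The interior}\label{interior}

We return to $\mpl=1$. Extend $\mathsf H$ smoothly and positively to a short interval $[-\Delta,0]$, and choose $\ell$ so large that $\mathsf H\ge3H_1$ everywhere. For $t\le t_1$ keep the bubble, which has $\Theta=H$ and $\B=X>0$. For $t>t_1$ take
\begin{equation}\label{hist}
H(t)=\mathsf H(t-t_1-\Delta),\qquad \Theta=H_1,
\end{equation}
with $a$ continuous. Since $a^{-1}\le a_1^{-1}\le\frac43H_1$, Eq.~\eqref{key} gives
\begin{equation}\label{pos}
\B=(H-H_1)H_1-a^{-2}\ \ge\ 2H_1^2-\tfrac{16}9H_1^2\ >\ 0 .
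\end{equation}
The derivative $\dot H$ does not appear, so the NEC can be violated as strongly as we like.

Choose $t_0<t_1$ with $z(t_0)>z_1-1$, and smooth the corner at $t_1$ within a closed subinterval of $(t_0,t_1+\Delta)$. Let $\phi(t)$ agree with the bubble up to the start of that subinterval. Continue it with $\dot\phi>0$, and make $\dot\phi$ constant at late times. Take $c_s=1$ for $t\le t_0$ and $0<c_s<1$ afterwards, again constant at late times.

The recipe \eqref{rec} now gives a smooth Lagrangian for all real $\phi$. It agrees with that of Sec.~\ref{bubble} for $\phi\le\phi(t_0)$. At late times the only varying input is $a^{-2}$. The functions $\F_{1,2,3}$ and $V$ therefore approach constants exponentially in $\phi$, and the solution approaches galileon inflation \cite{Ginf}. This proves (ii). The coefficients $\A/X$ and $\B/X$ equal one for $t\le t_0$, are positive afterwards, and have positive limits. They are thus bounded above and away from zero.

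To obtain (v), let $\varphi$ be a canonical inflaton with a smooth potential $U\ge0$. Take initial data $\varphi_e$ and $\dot\varphi_e>0$, with energy density $\rho_e<3H_I^2$. The only feature of slow roll that we need is that, on the spatially flat solution with these data, the energy density falls below $U(\varphi_e)$ while $\dot\varphi$ is still positive.

During the stage $H=H_I$, the term $(H_I-\Theta)\Theta$ has a positive minimum on any closed subinterval of $(0,H_I)$. Once $a$ is large we can therefore move $\Theta$ slowly to any value in that subinterval while keeping $\B>0$. For sufficiently late $t_e$, bring it to
\begin{equation}
\Theta(t_e)=\big(\rho_e/3+a(t_e)^{-2}\big)^{1/2}<H_I .
\end{equation}
For $t>t_e$ use the open inflaton solution with the given data, which has $\Theta=H$ and $\B=\dot\varphi^2/2$. The pair $(a,\Theta)$ is continuous and admissible near $t_e$, so the corner can be smoothed. Take $\phi=\varphi+{\rm const}$ for $t\ge t_e$, and return $c_s$ to one just after the smoothing interval. Beyond that field value the Lagrangian is exactly $X-U$.

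For large $a(t_e)$, the slow-roll assumption also holds on the open solution, by continuity. The energy density decreases and bounds $U$ from above, so the field never returns to a small neighborhood of $\varphi_e$. We complete the matching inside that neighborhood. The field then stays in the canonical range forever. Since $U\ge0$, both $\dot\varphi$ and $H$ are bounded, $\dot a\ge1$, and the solution exists for all later times.

\subsection{The incoming wave}\label{wave}

We keep the solution constructed so far only for $u\ge-1$. Everywhere the metric will have the form
\begin{equation}\label{dn}
ds^2=-\Omega^2\,du\,dv+r^2d\omega^2,
\end{equation}
with $d\omega^2$ the unit sphere. The bubble has $\Omega=1/Y$ and $r=x/Y$. This form extends to the whole FRW region if we define $z$ and $Y$ there by $d\ln\sqrt z=dt/a$ and $Y=\sqrt z/a$. The limit $t\to\infty$ corresponds to some $z_\infty\le\infty$.

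Let $\psi(T)\in[0,1]$ be smooth, equal to one for $T\ge-\frac32$ and to zero for $T\le-2$. On the axis $x=0$, for $T\le-1$, prescribe
\begin{equation}\label{axis}
\phi=\phi_0(T)\equiv\psi\,\Phi(T^2),\qquad \Omega=\Omega_0(T)\equiv1+\psi\,\big(Y(T^2)^{-1}-1\big).
\end{equation}
Appendix~\ref{appB} proves that, for small $\kappa$, these data and the bubble's data on $u=-1$ determine a smooth solution of \eqref{can} on the whole region $u\le-1$. It equals the bubble for $-\frac32\le u\le-1$, so the two pieces join smoothly. It equals the vacuum for $v\le-2$. It also satisfies
\begin{equation}\label{bounds}
\phi<\Phi(z_1-1),\qquad |r\phi|\le C,\qquad |m|\le C\kappa,\qquad \Omega\le2,\qquad \tfrac12x\le r\le2x,
\end{equation}
where $m$ is the Misner--Sharp mass, defined by $1-2m/r=(\p r)^2$.

By the first bound the wave stays in the canonical range. It therefore solves the full theory \eqref{action}, and its effective metric is $g_{\mu\nu}$ itself. By the second bound and \eqref{Vprop}, the field is free for $r\ge C$. There $m$ is non-decreasing outwards on a slice of constant $T$, so it has a finite limit. In physical units the total energy is $O(f^2\ell)$. At early times the wave occupies $x\ge|T|-2$, which lies entirely in the free region. This proves (i).

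\subsection{Geodesic completeness}

The spacetime is $\{u\le0\}\cup\{u>0,\ z<z_\infty\}$. Both $u$ and $v$ are non-decreasing along future-directed causal curves. Hence $T$ is a time function, and each causal diamond lies in a compact coordinate rectangle inside the spacetime. This gives global hyperbolicity. In particular, an inextendible causal geodesic leaves every compact set.

Let $\tau$ be an affine parameter, and put $\epsilon=1$ for timelike and $\epsilon=0$ for null geodesics. A past-directed geodesic that reaches $v<-2$ stays in flat space and is complete. A future-directed one that reaches $u>0$ stays in the FRW region. There $(dt/d\tau)^2=\epsilon+P^2/a^2$, with $P$ the conserved comoving momentum. This is bounded because $a$ increases, so the geodesic is complete.

In every other case one null coordinate stays bounded and $x\to\infty$. The geodesic eventually remains in one of two regions.

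\textit{The region $u\le-1$, in either time direction.} At large $r$ the field is free. With $J$ the angular momentum, the geodesic and Einstein equations give
\begin{equation}
\frac{d^2r}{d\tau^2}=-\frac{\epsilon m}{r^2}+\frac{J^2}{r^3}-\frac{3mJ^2}{r^4}-\frac{\kappa r}2\Big[\Big(\p_u\phi\frac{du}{d\tau}\Big)^2+\Big(\p_v\phi\frac{dv}{d\tau}\Big)^2\Big]\le\frac{\rm const}{r^2}.
\end{equation}
So $r$ cannot diverge at finite $\tau$, and $x=o(\tau^2)$.

\textit{The region $-1\le u\le0$, towards the future.} With $d\sigma=Y^2d\tau$, the geodesic equation of \eqref{conf} is
\begin{equation}
\frac{d^2x^\mu}{d\sigma^2}=\epsilon\,(Y^{-2})'\,x^\mu .
\end{equation}
Since $Y'>0$, the coordinate $T$ is a concave function of $\sigma$ once it is positive. As $1<Y\le2$, both $T$ and $x$ grow at most linearly in $\tau$. Again the geodesic is complete and $x=o(\tau^2)$.

Finally, neither case can occur for a timelike geodesic. Along it $d\tau\le2\sqrt{du\,dv}$, so the Cauchy--Schwarz inequality gives $\tau^2\le4\,\Delta u\,\Delta v$. With one null coordinate bounded this means $\tau^2=O(x)$, which contradicts $x=o(\tau^2)$. Every timelike geodesic therefore comes from the exact vacuum and enters the FRW region. This proves (iii).

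\section{Beyond the background solution}\label{beyond}

We have established (iv) on the solution itself. The scalar is exactly luminal on part of it, so the statement about nearby configurations needs a separate argument.

\subsection*{Nearby configurations and matter}

By ``close'' we mean that $\phi$, $\nabla\phi$ and $\nabla\nabla\phi$ are uniformly close to their background values. In the non-canonical region, components are taken in the comoving orthonormal frame. There are three ranges of $\phi$ to consider.

In the canonical range the effective metric is $g^{\mu\nu}$ for every configuration.

At the edges of the non-canonical range, $\F_3$ vanishes by construction. Then \eqref{rec} gives $4\F_2X^2=\A-\B\ge0$, and the effective metric of any configuration is
\begin{equation}
(\F_1+2\F_2X)\,g^{\mu\nu}-2\F_2\,\p^\mu\phi\,\p^\nu\phi .
\end{equation}
The first coefficient equals one on the background, so it is positive nearby. Together with $\F_2\ge0$ and $X>0$, this gives stability and $c_s\le1$.

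On a neighborhood of the support of $\F_3$, the coefficients $\B/X$ and $(\A-\B)/X$ are bounded below by a positive constant. The functions $\F_i$ and their derivatives are bounded. The sound cone thus lies uniformly inside the light cone, and by continuity it stays there under small deformations.

Ordinary minimally coupled matter affects the effective metric only through the scalar background, so it is covered by the same argument. This completes (iv). We make no claim about distant parts of phase space, where galileons are often superluminal \cite{ESV}.

Long wavelengths in the FRW region are treated in Appendix~\ref{appA}. Every scalar mode passes regularly through the NEC-violating stage, with an amplification bounded uniformly in the wavenumber. The curvature perturbation tends to a constant in the final de Sitter stage.

\subsection*{The cutoff}

The remarks in this subsection are power-counting estimates and are not part of (i)--(v). The rescaling
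\begin{equation}
g_{\mu\nu}\to\mu^2g_{\mu\nu},\qquad \F_{2,3}\to\mu^2\F_{2,3},\qquad V\to V/\mu^2
\end{equation}
maps solutions to solutions and multiplies the action by $\mu^2$. Background frequencies scale as $\mu^{-1}$. The lowest interaction scale, that of the cubic galileon, scales as $\mu^{-2/3}$. Because the kinetic terms are uniformly non-degenerate, a single large $\mu$ puts the whole solution below the cutoff.

A large hierarchy $H_I/H_1$ does not force $H_I$ to be small. In place of \eqref{hist}, start from $H=4H_1$ and take
\begin{equation}
\dot H=\tfrac14H^2,\qquad \Theta=\tfrac14H,\qquad \dot\phi=H,\qquad c_s^2=\tfrac12
\end{equation}
until $H=H_I$. Since $a^{-1}\le H/3$, Eq.~\eqref{key} gives $H^2/72\le\B\le H^2/8$. Each term in \eqref{rec} is then at most of order $H^2$, however long this stage lasts. Restoring $\mpl$, the scale that suppresses the canonically normalized cubic interaction is
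\begin{equation}
\Lambda^3\sim\frac{(\B/X)^{3/2}}{\F_3}\sim\mpl H^2 ,
\end{equation}
as in \cite{WBG}. So $H/\Lambda\lesssim(H_I/\mpl)^{1/3}$ during this stage, independently of the hierarchy. The earlier stages involve only the scale $1/\ell$, which can be taken as low as we wish.

\section{Conclusions and future directions}\label{concl}

A minimally coupled cubic galileon can take the Minkowski vacuum to inflation in a geodesically complete spacetime, with healthy perturbations at every point. The gradient instability of the zero-curvature solutions of \cite{PSTU} is absent, and neither higher-derivative corrections nor modified gravity are needed. The no-go theorems remain true. They force the FRW region to have a past boundary, and in our solutions that boundary is a regular light cone in almost flat space. Because the evolution can end in a canonical slow-roll model, the usual mechanisms for a red tilt and for ending inflation are available.

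Stability also makes the resulting universe very flat. By \eqref{nogo}, $a/H$ increases between the canonical stage before the transition and the one after it. If $H$ grows by a factor $\mathcal R$, the curvature fraction $(aH)^{-2}$ falls by more than $\mathcal R^4$ before slow roll begins.

The construction has limitations. The Lagrangian is engineered from smooth but non-analytic functions, and we have not addressed its radiative stability or its UV completion. The potential is negative over a range of $\phi$, so the vacuum is expected to be only metastable in the quantum theory. As in any vacuum decay, the bubble expands forever and no inertial observer stays outside it.

The incoming wave contains the free function $\psi$, but it is tuned to produce an exactly Lorentz-invariant bubble. The main open question is whether all nearby waves, including non-spherical ones, also lead to inflation. Property (iv) is a natural starting point for that nonlinear problem but does not settle it.

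\appendix

\section{Scalar perturbations at all wavelengths}\label{appA}

Work in the unitary gauge, with lapse $1+n$, shift $D_i\chi$ and curvature perturbation $\zeta$. Consider a mode with $D^2=-k^2$ on the unit hyperboloid, and put $q=k^2+3$. The quadratic Lagrangian of \cite{AK} (Eq.~(35) there) reduces for \eqref{action} to
\begin{equation}
\frac L{a^3}=-3(\dot\zeta-\Theta n)^2+\A n^2+\frac q{a^2}(\zeta^2+2n\zeta)-\frac{2k^2}{a^2}\chi(\dot\zeta-\Theta n)+\frac{k^2}{a^4}\chi^2 .
\end{equation}
Eliminating both $n$ and $\chi$ gives an action for $\zeta$ with a pole at $q=\A/\Theta^2$. The pole is due to the choice of variable. It disappears if one uses an analogue of the Bardeen potential, as is done for k-inflation in \cite{GM}.

The $\chi$ equation is $\chi=a^2(\dot\zeta-\Theta n)$. Adding $3(\dot\zeta-\Theta n-\chi/a^2)^2$ to $L/a^3$ gives the equivalent Lagrangian
\begin{equation}
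L=a^3\A n^2+qa\Big[\zeta^2+2nw-2\chi\dot\zeta+\frac{\chi^2}{a^2}\Big],\qquad w\equiv\zeta+\Theta\chi .
\end{equation}
Now eliminate $n=-qw/(a^2\A)$, substitute $\zeta=w-\Theta\chi$, integrate by parts and use \eqref{key}. The result is
\begin{equation}
L=qa\Big[-2\chi(\dot w+\Theta w)-\B\chi^2+\Big(1-\frac q{a^2\A}\Big)w^2\Big].
\end{equation}
Eliminating $\chi$ gives $w$ the kinetic coefficient $qa/\B$, which is positive for every $k$. The equations of motion are
\begin{equation}\label{modes}
\dot w+\Theta w=-\B\chi,\qquad \dot\chi+b\chi=\Big(\frac q{a^2\A}-1\Big)w ,
\end{equation}
and they are regular throughout the non-canonical stage.

Let $E=\B\chi^2+qw^2/(a^2\A)$. In $\dot E$ the terms proportional to $qw\chi$ cancel. Since $q\ge3$, what remains obeys $|\dot E|\le C(t)E$ with a continuous $C(t)$ independent of $k$. The amplification over any finite part of this stage is therefore bounded uniformly in $k$.

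In the final de Sitter stage $\Theta$ and $b$ are constant and $\B=b\Theta-a^{-2}$. At fixed $k$, the matrix of the system \eqref{modes} is a constant matrix with eigenvalues $0$ and $-H_I$, plus an integrable term of order $a^{-2}$. Hence $w$ and $\chi$ are bounded. Then $\dot\zeta=\chi/a^2+\Theta n=O(a^{-2})$, and $\zeta$ has a finite limit.

\section{The incoming wave: existence proof}\label{appB}

We use Christodoulou's reduction of the spherical Einstein--scalar system \cite{Chr}, with a potential included. We solve it towards decreasing $u$, with data on the axis. The units are those of Sec.~\ref{bubble}.

\subsection*{The reduced system}

In \eqref{dn} put $\nu=2\p_vr$, $\beta=-2\p_ur$ and $\Omega^2=\alpha\nu$. A subscript $r$ denotes $\p_r=(2/\nu)\p_v$, and $h=(r\phi)_r$. Given $(\nu,h)$ on a cone of constant $u$, define
\begin{equation}\label{cone}
\begin{aligned}
r&=\frac12\int_u^v\nu\,dv', & \alpha&=\Omega_0(u)\exp\Big(\frac\kappa2\int_0^rr\phi_r^2\,dr\Big),\\
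\phi&=\frac1r\int_0^rh\,dr, & \beta&=\frac1r\int_0^r\alpha\,(1-\kappa r^2V)\,dr .
\end{aligned}
\end{equation}
The formulae for $\alpha$ and $\beta$ are the $vv$ and $uv$ Einstein equations. The evolution equations, at fixed $v$, are
\begin{equation}\label{evol}
\p_u\nu=-\tfrac12\nu\beta_r,\qquad \p_u(\nu h)=-\tfrac12\nu\,(\beta_r\phi+r\alpha V') .
\end{equation}
Data are given at $u=\min(v,-1)$. For $v\ge-1$ they are those of the bubble. For $v\le-1$ they are $\nu=\Omega_0(v)$ and $h=\phi_0(v)$.

The first equation in \eqref{evol} ensures that $\beta=-2\p_ur$, and the second is the scalar equation. Conservation of $\mathcal E_{\mu\nu}=G_{\mu\nu}-\kappa T_{\mu\nu}$ gives the remaining Einstein equations. Its $v$ component shows that the angular part of $\mathcal E_{\mu\nu}$ vanishes, since $\nu\ne0$. Its $u$ component then gives $\p_v(r^2\mathcal E_{uu})=0$, and $r^2\mathcal E_{uu}$ vanishes on the axis.

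We will use the following consequences of \eqref{cone} and \eqref{evol}, where $r\phi_r=h-\phi$:
\begin{align}
2m\alpha&=\kappa\int_0^r\alpha\big[\tfrac12(h-\phi)^2+r^2V\big]dr,\qquad \beta_r=\frac{2m\alpha}{r^2}-\kappa r\alpha V,\label{id1}\\
r\beta_{rr}&=\big[\alpha(1-\kappa r^2V)\big]_r-2\beta_r,\label{id2}\\
\p_uh_r&=\beta_rh_r+\tfrac12(r\beta_{rr}-\beta_r)\phi_r-\tfrac12(r\alpha V')_r .\label{id3}
\end{align}

\subsection*{Local existence and regularity}

The averages $\langle F\rangle_n=r^{-n-1}\int_0^rFr^ndr$ are bounded by $\sup|F|$ and satisfy $\p_r\langle F\rangle_n=\langle F_r\rangle_{n+1}$. We have
\[
\phi=\langle h\rangle_0,\qquad \beta_r=\big\langle[\alpha(1-\kappa r^2V)]_r\big\rangle_1,\qquad (r\phi_r^2)_r=\phi_r(2h_r-3\phi_r).
\]
So the right sides of \eqref{evol} lose no derivatives and are not singular at $r=0$. On a bounded range of $v$, with $\nu$ bounded below, they are locally Lipschitz functions of $(\nu,h)$ in the $C^1$ norm along the cones. They also vanish on the axis. Picard iteration of the integrated equations thus gives a unique solution for a short interval of $u$. It continues as long as this norm and $1/\nu$ stay bounded and $\phi$ stays in the range of \eqref{Vprop}.

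By uniqueness the solution is the bubble for $-\frac32\le u\le-1$, so the two sets of data are compatible to all orders. It is likewise the vacuum for $v\le-2$. Higher derivatives obey linear Volterra equations whose coefficients and boundary terms involve only lower derivatives. The solution is therefore smooth in $(u,v)$ up to the axis.

It is also smooth there in the four-dimensional sense. In the coordinates $(u,r)$, Eq.~\eqref{evol} reads
\[
\tfrac12\beta h_r=\p_uh|_r-\tfrac12\beta_r(h-\phi)+\tfrac12r\alpha V' .
\]
This fixes the Taylor coefficients of $h$ at $r=0$ recursively from $\phi_0$ and $\Omega_0$. Those of $v$ follow from $\p_uv|_r=\frac12\beta v_r$. The Taylor series of $r$, $\Omega$ and $\phi$ in $x$ are thus determined by the axis data. The field equations and the data are invariant under $(x,r)\to(-x,-r)$, so the series of $\phi$, $\Omega$ and $r/x$ are even. Since also $r/x=\Omega$ on the axis, the metric and the field are smooth in $(T,\vec x)$.

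\subsection*{Global bounds}

Only $v\ge-2$ needs attention. Put $W=(3+v)^{-2}$, so that $W\le1$ and $\int_{-2}^\infty W\,dv=1$. On the cone $u=-1$ we have $z=-v$. By \eqref{ext}, $r/x$ and $r\phi$ are analytic in $1/v$ at large $v$, uniformly for small $\kappa$. On the axis $h_r=2\phi_0'/\Omega_0$. The data therefore obey
\begin{equation}
\nu=1+O(\kappa),\qquad |\nu h|\le C_0W,\qquad |h_r|\le C_0 .
\end{equation}
They involve the bubble only for $z\le4$, so $C_0\ge1$ can be chosen independent of both $z_1$ and small $\kappa$. We fix $z_1=5C_0+1$. Then $\Phi(z_1-1)>5C_0$ by \eqref{Vprop}.

Suppose that on a region $u_*\le u\le-1$, $-2\le v\le v_*$,
\begin{equation}\label{boot}
\tfrac12\le\nu\le2,\qquad |h|\le LW,\qquad |h_r|\le L,\qquad \phi\le5C_0 .
\end{equation}
We show that, for a suitable $L$ and small $\kappa$, all four inequalities are then strict. Below, $C_L$ denotes constants that may depend on $L$, while $C_1$ and $C_2$ do not. None depends on $\kappa$, $u_*$ or $v_*$.

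\textit{The metric.} From \eqref{boot} we get $x/2\le r\le2x$. Moreover $|\phi|$, $|r\phi|$, $|\phi_r|$ and $|r\phi_r|$ are all at most $2L$. Hence $V=0$ for $r\ge2L$, and both $\int(h-\phi)^2dr$ and $\int r\phi_r^2dr$ are at most $C_L$. Eqs.~\eqref{cone}, \eqref{id1} and \eqref{id2} give
\begin{equation}\label{met}
|\alpha-1|+|m|\le C_L\kappa,\qquad |\beta_r|\le\frac{C_L\kappa}{(1+r)^2},\qquad |r\beta_{rr}|\le\frac{C_L\kappa}{1+r}.
\end{equation}
Along a line of constant $v$ we have $|du|=2\,dx$, and $x$ increases from $\max(0,(v+1)/2)$. So $\int(1+r)^{-2}|du|$ is bounded by a numerical constant, and $\int(1+r)^{-3}|du|$ by a numerical constant times $W$. Integrating \eqref{evol} gives $|\nu-1|\le C_L\kappa$ and
\begin{equation}\label{nuh}
\Big|\,\nu h-\frac12\int_u^{\min(v,-1)}\nu r\alpha V'\,du'\Big|\le(C_0+C_L\kappa)\,W\le2C_0W .
\end{equation}

\textit{The one-sided bound.} Since $V'\le0$, Eq.~\eqref{nuh} implies $\nu h\le2C_0W$. Therefore
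\begin{equation}
\phi\le\sup h\le4C_0,\qquad r\phi=\frac12\int_u^v\nu h\,dv'\le C_0 .
\end{equation}
The potential acts only where $\phi>1$, and hence only where $r<C_0$ and $x<2C_0$. On a line of constant $v$ this is contained in a $u$-interval of length $4C_0$. It is empty if $v\ge4C_0$.

\textit{The two-sided bounds.} The integral in \eqref{nuh} is now bounded independently of $L$, and it vanishes for $v\ge4C_0$. Hence $|h|\le C_1W$ and $|\phi|\le C_1$. It follows that
\[
(r\alpha V')_r=\alpha\big[V'+\tfrac12\kappa(h-\phi)^2V'+(h-\phi)V''\big]
\]
is bounded independently of $L$, with the same support. By \eqref{met}, the other terms in \eqref{id3} are at most $C_L\kappa(1+r)^{-2}$. Integration gives $|h_r|\le C_2+C_L\kappa$.

Choose $L=2\max(C_0,C_1,C_2)$, and then $\kappa$ small. All the inequalities in \eqref{boot} are now strict, and they hold initially. The remaining part of the $C^1$ norm stays finite on bounded regions, because $\p_u\p_v\ln\nu=-\nu\beta_{rr}/4$ and $\beta_{rr}$ is bounded in terms of $h$ and $h_r$. By continuity in $u_*$, the solution exists and obeys \eqref{boot} for every $u_*$ and $v_*$. Together with \eqref{met}, this proves \eqref{bounds}.

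\begin{thebibliography}{99}\small
\bibitem{FG} E.~Farhi and A.~H.~Guth, Phys.\ Lett.\ B {\bf 183} (1987) 149.
\bibitem{GG} P.~Creminelli, A.~Nicolis and E.~Trincherini, ``Galilean Genesis: an alternative to inflation,'' arXiv:1007.0027.
\bibitem{KGB} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, ``Imperfect Dark Energy from Kinetic Gravity Braiding,'' arXiv:1008.0048.
\bibitem{Ginf} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, ``G-inflation: inflation driven by the Galileon field,'' arXiv:1008.0603.
\bibitem{PSTU} D.~Pirtskhalava, L.~Santoni, E.~Trincherini and P.~Uttayarat, ``Inflation from Minkowski Space,'' arXiv:1410.0882.
\bibitem{LMR} M.~Libanov, S.~Mironov and V.~Rubakov, ``Generalized Galileons: instabilities of bouncing and Genesis cosmologies and modified Genesis,'' arXiv:1605.05992.
\bibitem{Kob} T.~Kobayashi, ``Generic instabilities of nonsingular cosmologies in Horndeski theory: a no-go theorem,'' arXiv:1606.05831.
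\bibitem{AK} S.~Akama and T.~Kobayashi, ``General theory of cosmological perturbations in open and closed universes from the Horndeski action,'' arXiv:1810.01863.
\bibitem{review} S.~Mironov and V.~Volkova, ``Non-singular cosmological scenarios in scalar-tensor theories and their stability: a review,'' arXiv:2409.16108.
\bibitem{Cai} Y.~Cai, Y.~Wan, H.-G.~Li, T.~Qiu and Y.-S.~Piao, ``The Effective Field Theory of nonsingular cosmology,'' arXiv:1610.03400.
\bibitem{CPST} P.~Creminelli, D.~Pirtskhalava, L.~Santoni and E.~Trincherini, ``Stability of Geodesically Complete Cosmologies,'' arXiv:1610.04207.
\bibitem{MRV} S.~Mironov, V.~Rubakov and V.~Volkova, ``Genesis with general relativity asymptotics in beyond Horndeski theory,'' arXiv:1905.06249.
\bibitem{super} S.~Mironov, V.~Rubakov and V.~Volkova, arXiv:2005.12626 and arXiv:2011.14912; O.~S.~An et al., ``Fully viable DHOST bounce with extra scalar,'' arXiv:2501.09985.
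\bibitem{APR} Y.~Ageeva, P.~Petrov and V.~Rubakov, ``Nonsingular cosmological models with strong gravity in the past,'' arXiv:2104.13412.
\bibitem{CPP} H.~G.~Choi, P.~Petrov and S.~C.~Park, ``Genesis--Starobinsky inflation can explain the ACT data,'' arXiv:2509.04832.
\bibitem{torsion} S.~Mironov and M.~Valencia-Villegas, ``Healthy Horndeski cosmologies with torsion,'' arXiv:2405.08673.
\bibitem{VCDM} A.~Ganz, P.~Martens, S.~Mukohyama and P.~Petrov, ``Genesis in Minimally Modified Gravity,'' arXiv:2610.37063.
\bibitem{Easson} D.~A.~Easson, ``Geodesically Complete Curvature-Bounce Inflation,'' arXiv:2604.27103.
\bibitem{Rub} V.~A.~Rubakov, ``Consistent NEC-violation: towards creating a universe in the laboratory,'' arXiv:1305.2614.
\bibitem{CDL} S.~Coleman and F.~De Luccia, Phys.\ Rev.\ D {\bf 21} (1980) 3305.
\bibitem{LW} K.~Lee and E.~J.~Weinberg, Nucl.\ Phys.\ B {\bf 267} (1986) 181.
\bibitem{flyover} J.~J.~Blanco-Pillado, H.~Deng and A.~Vilenkin, ``Flyover vacuum decay,'' arXiv:1906.09657.
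\bibitem{EJK} B.~Elder, A.~Joyce and J.~Khoury, ``From Satisfying to Violating the Null Energy Condition,'' arXiv:1311.5889.
\bibitem{LP} Z.-G.~Liu and Y.-S.~Piao, ``Galilean Islands in Eternally Inflating Background,'' arXiv:1301.6833.
\bibitem{ESV} D.~A.~Easson, I.~Sawicki and A.~Vikman, ``When Matter Matters,'' arXiv:1304.3903.
\bibitem{WBG} D.~Pirtskhalava, L.~Santoni, E.~Trincherini and F.~Vernizzi, ``Weakly Broken Galileon Symmetry,'' arXiv:1505.00007.
\bibitem{GM} J.~Garriga and V.~F.~Mukhanov, ``Perturbations in k-inflation,'' arXiv:hep-th/9904176.
\bibitem{Chr} D.~Christodoulou, ``The problem of a self-gravitating scalar field,'' Commun.\ Math.\ Phys.\ {\bf 105} (1986) 337.
\end{thebibliography}

\end{document}
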